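\documentclass[11pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}

\numberwithin{equation}{subsection}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\newcommand{\oo}{\mathfrak o}
\newcommand{\kb}{\overline{k}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\ub}{\overline{u}}
\newcommand{\DD}{\mathcal D}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[The Hodge-Newton decomposition by fixed points]
{A fixed point proof of the Hodge-Newton decomposition in affine flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


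\begin{abstract}
We give a short proof of the Hodge-Newton decomposition of G\"ortz, Haines,
Kottwitz and Reuman for affine Deligne-Lusztig varieties attached to
$P$-alcoves. Their successive approximation along a Moy-Prasad filtration is
replaced by a fixed point argument. A twisted Frobenius map fixes a pair of
opposite parabolic subgroups, and each member of the pair is obtained by solving
a single Lang equation.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Let $G$ be a split connected reductive group over a finite field $k$, let
$\sigma$ be the Frobenius automorphism of $L=\kb((\epsilon))$, and let
$I\subset G(L)$ be the standard Iwahori subgroup. This paper is about the affine
Deligne-Lusztig varieties
\[
X^G_x(b)=\{g\in G(L)/I;\ g^{-1}b\sigma(g)\in IxI\},
\]
where $b\in G(L)$ and $x$ lies in the extended affine Weyl group. (The notation
is collected in \ref{notation}.) A Hodge-Newton decomposition compares such a
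variety with its counterpart for a Levi subgroup. The prototype is a theorem of
Katz on $F$-crystals \cite{Katz}, which was extended to affine Grassmannians by
Kottwitz \cite{KoHN} and Viehmann \cite{V}.

For the affine flag variety the right hypothesis was found by G\"ortz, Haines,
Kottwitz and Reuman \cite{GHKR}: the alcove $x\mathbf a$ should be a
\emph{$P$-alcove} for a parabolic subgroup $P=MN$. Their main theorem, with the
correction to part (b) recorded in \cite{GHN2}, reads as follows.

\begin{theorem}[Theorem \ref{HN}]\label{introHN}
Let $x\mathbf a$ be a $P$-alcove.
\begin{enumerate}
\item[(a)] The $\sigma$-conjugacy classes in $M(L)$ with $X^M_x(b)\ne\emptyset$
correspond bijectively, by inclusion, to those in $G(L)$ with
$X^G_x(b)\neq\emptyset$.
\item[(b)] If $b\in M(L)$ and $X^M_x(b)\ne\emptyset$, then
$J^M_b\backslash X^M_x(b)\to J^G_b\backslash X^G_x(b)$ is bijective. Here
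$J^M_b$ and $J^G_b$ are the $\sigma$-centralizers of $b$.
\end{enumerate}
\end{theorem}

Nearly all of the difficulty lies in the next statement, where $I_M=I\cap M(L)$.

\begin{theorem}[see Theorem \ref{key}]\label{introkey}
If $x\mathbf a$ is a $P$-alcove and $g\in IxI$, then
$i^{-1}g\sigma(i)\in I_MxI_M$ for some $i\in I$.
\end{theorem}

The proof in \cite[\S\S4--6]{GHKR} removes the unwanted components of $g$ one
affine root at a time. It coordinates three filtrations: a generic Moy-Prasad
filtration of $I$, the filtration by congruence subgroups, and filtrations of
$N$ and $\Nb$ with abelian quotients. The element $i$ appears as an infinite
product, whose convergence has to be arranged. G\"ortz, He and Nie
\cite[\S3]{GHN1} use the same method for non-split groups. There are also
arguments based on minimal length elements in affine Weyl groups and
Deligne-Lusztig reduction. In this way He and Nie \cite{HeNie} recover the
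consequences for emptiness of $X^G_x(b)$, and Schremmer \cite{Sch} proves
Theorem \ref{introHN}(a). These two papers do not reprove Theorem
\ref{introHN}(b) or Theorem \ref{introkey}.

We prove Theorem \ref{introkey} by finding a fixed point of $\Phi=g\sigma$ in
each of the two sets
\[
\DD=I\Pb/\Pb,\qquad \DD'=IP/P .
\]
Lang's theorem does not apply directly, because conjugation by $\Phi$ need not
preserve $I$ or $I\cap N$. The new observation is that each of the two sets
provides the group needed for the other. Some point of $\DD'$ has its whole
forward orbit $i_0P,i_1P,\dots$ inside $\DD'$. The groups
$i_j(I\cap N)i_j^{-1}$ then generate a subgroup of $I$ which is connected, is
transitive on $\DD$, and is carried into itself by $\Phi$. Lang's theorem for
this subgroup gives a fixed point in $\DD$, and symmetry gives one in $\DD'$. No
filtration by roots, commutator relation or infinite product enters this
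argument. All that it uses about $I$ is the Iwahori decomposition and the fact
that $I\cap N$ and $I\cap\Nb$ are generated by root subgroups.

Several ingredients are borrowed. The monoid in section \ref{sec.monoid} is
familiar from the representation theory of $p$-adic groups (compare the positive
elements of \cite[\S6]{BK}, and \cite[\S13.1]{GHKR}). Lemma \ref{lang} is proved
by Lang's open orbit argument \cite{Lang}; for vector groups, a version allowing
both $\sigma$ and $\sigma^{-1}$ is \cite[Lemma 5.1.1]{GHKR}. Intersecting the
images of the iterates of Frobenius, as in Lemma \ref{orbit}, is the classical
way to extract the unit root part of a crystal (compare \cite{Katz}). Finally,
the computation in \ref{fibers} and the deduction of Theorem \ref{introHN} in
sections \ref{sec.BG} and \ref{sec.HN} follow \cite[\S\S4, 7, 8]{GHKR}. These
steps were already short, and we include them so that the proof is complete. No
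result proved in \cite{GHKR} is assumed.

\subsection{Notation}\label{notation}
Let $k=\mathbb F_q$ and $\oo=\kb[[\epsilon]]\subset L$. The automorphism
$\sigma$ fixes $\epsilon$ and raises coefficients to the $q$-th power. Choose a
split maximal torus $A$ of $G$ and a Borel subgroup $B\supset A$, and for each
root $\alpha$ a $k$-isomorphism $u_\alpha$ from $\mathbb G_a$ onto the root
subgroup $U_\alpha$. As in \cite{GHKR}, $I$ consists of the elements of $G(\oo)$
whose reduction lies in the Borel subgroup opposite to $B$, and $\mathbf a$ is
the alcove fixed by $I$. The Weyl group is $W$, and
$\widetilde W=X_*(A)\rtimes W$. An element of $\widetilde W$ and a
representative of it in $G(L)$ are denoted by the same letter. We write
${}^gY=gYg^{-1}$, and we often write $G,P,M,\dots$ for the groups of $L$-points.

Throughout, $P=MN$ is a semistandard parabolic subgroup: $N$ is its unipotent
radical, and its Levi component $M$ contains $A$. The opposite parabolic
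subgroup is $\Pb=M\Nb$, so that $P\cap\Pb=M$. Let $R_N$ be the set of roots in
$N$, and let $I_M,I_N,I_{\Nb}$ be the intersections of $I$ with $M,N,\Nb$. The
product map $N\times M\times\Nb\to G$ is injective, and there is the Iwahori
decomposition
\[
I=I_NI_MI_{\Nb}.
\]
Each of $I_N$ and $I_{\Nb}$ is generated by the groups $U_\alpha\cap I$ that it
contains, and the same is true of $I_M$ after adding $A(\oo)$ to the generators;
see \cite[3.1.1]{Tits}.

We write $[b]_G=\{g^{-1}b\sigma(g);\ g\in G(L)\}$ for the $\sigma$-conjugacy
class of $b$, and $B(G)$ for the set of these classes. The group
$J^G_b=\{g\in G(L);\ g^{-1}b\sigma(g)=b\}$ acts on $X^G_x(b)$ from the left. Let
$B(G)_x$ be the set of classes that meet $IxI$, that is, those with
$X^G_x(b)\neq\emptyset$. The same notation is used for $M$, with $I_M$ in place
of $I$. A quotient by $\sigma$-conjugation is written $/_\sigma$.

\section{Statement of the theorems}\label{sec.statement}
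\subsection{}
For $x\in\widetilde W$ and a root $\alpha$, define $f_x(\alpha)\in\mathbb Z$ by
$U_\alpha\cap{}^xI=u_\alpha(\epsilon^{f_x(\alpha)}\oo)$. Thus $f_1$ is $1$ on
positive roots and $0$ on negative roots, and for every $x$ we have
\begin{equation}\label{sum}
f_x(\alpha)+f_x(-\alpha)=1.
\end{equation}

\begin{defn}[{\cite[Definition 2.1.1]{GHKR}}]
The alcove $x\mathbf a$ is a \emph{$P$-alcove} if $x\in\widetilde W_M$ and
$f_x(\alpha)\ge f_1(\alpha)$ for all $\alpha\in R_N$. It is a \emph{strict}
$P$-alcove if, in addition, all these inequalities are strict.
\end{defn}

Let $I\times^{I_M}I_MxI_M$ be the set of pairs $[i,m]$ with $i\in I$ and
$m\in I_MxI_M$, subject to the relations
$[ii_0,m]=[i,i_0m\sigma(i_0)^{-1}]$ for $i_0\in I_M$. The full form of Theorem
\ref{introkey} is the following.

\begin{theorem}[{\cite[Theorem 2.1.2]{GHKR}}]\label{key}
Let $x\mathbf a$ be a $P$-alcove, and consider
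\[
\phi\colon I\times^{I_M}I_MxI_M\to IxI,\qquad [i,m]\mapsto im\sigma(i)^{-1}.
\]
\begin{enumerate}
\item[(a)] The map $\phi$ is surjective.
\item[(b)] If $\phi[i_1,m_1]=\phi[i_2,m_2]$, then $m_1$ and $m_2$ are
$\sigma$-conjugate under $I_M$.
\item[(c)] For a strict $P$-alcove, $\phi$ is also injective.
\end{enumerate}
\end{theorem}

Strictness cannot be dropped in (c): when $x=1$, we have $\phi[u,1]=1$ for every
$\sigma$-fixed $u\in I_N$. Parts (a) and (b) amount to the surjectivity and the
injectivity in the next statement.

\begin{cor}\label{quot}
If $x\mathbf a$ is a $P$-alcove, the natural map
$I_MxI_M/_\sigma I_M\to IxI/_\sigma I$ is bijective.
\end{cor}

Call $b\in M(L)$ \emph{$P$-dominant} if its Newton point $\nu^M_b$ (see section
\ref{sec.BG}) satisfies $\langle\alpha,\nu^M_b\rangle\ge0$ for all
$\alpha\in R_N$. Here is the Hodge-Newton decomposition.

\begin{theorem}[{cf.\ \cite[Theorem 1.1.4]{GHKR}}]\label{HN}
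Let $x\mathbf a$ be a $P$-alcove.
\begin{enumerate}
\item[(a)] The map $B(M)_x\to B(G)_x$, $[b]_M\mapsto[b]_G$, is bijective. In
particular, $X^G_x(b)$ is empty unless $[b]_G$ meets $M(L)$.
\item[(b)] For every $b\in M(L)$, the inclusion $X^M_x(b)\subset X^G_x(b)$
induces an injection
\[
J^M_b\backslash X^M_x(b)\to J^G_b\backslash X^G_x(b).
\]
It is bijective if $b$ is $P$-dominant, and $b$ is $P$-dominant whenever
$X^M_x(b)\ne\emptyset$.
\end{enumerate}
\end{theorem}

\begin{rem}
In \cite{GHKR} bijectivity in (b) is asserted for all $b\in M(L)$. G\"ortz, He
and Nie \cite[footnote 1]{GHN2} point out that this is false, and repair it with
the dominance hypothesis used above. For instance, take $G=GL_2$, $P=B$ upper
triangular, $x=\diag(\epsilon,1)$ and $b=\diag(1,\epsilon)$. Then $b$ is
$\sigma$-conjugate to $x$ in $G(L)$, so $X^G_x(b)\ne\emptyset$, while
$X^A_x(b)=\emptyset$. Nothing is lost in our formulation: if $b$ is not
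$P$-dominant, the source of the map is empty, so the map is bijective exactly
when its target is empty too.
\end{rem}

\section{A monoid containing $IxI$}\label{sec.monoid}
\subsection{The monoid $S_P$}
Put
\[
M^+=\{m\in M;\ {}^mI_N\subset I_N,\ {}^{m^{-1}}I_{\Nb}\subset I_{\Nb}\},
\qquad S_P=I_NM^+I_{\Nb}.
\]
The set $M^+$ is a monoid containing $I_M$. It is clear from the definition that
$I\subset S_P$, that $\sigma(S_P)=S_P$, and that $S_P^{-1}=S_{\Pb}$.

\begin{lemma}\label{monoid}
\begin{enumerate}
\item[(a)] The set $S_P$ is closed under multiplication.
\item[(b)] If $p\in S_P\cap P$, then ${}^pI_N\subset I_N$.
\item[(c)] If $x\mathbf a$ is a $P$-alcove, then $IxI\subset S_P$ and
$IxI\cap M=I_MxI_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m,m'\in M^+$ we have
\begin{equation}\label{mIm}
mIm'=mI_NI_MI_{\Nb}\,m'\subset I_N\,(mI_Mm')\,I_{\Nb}.
\end{equation}
This gives (a). Part (b) holds because $S_P\cap P=I_NM^+$. In (c), the
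definition of a $P$-alcove and \eqref{sum} show that $x\in M^+$. Using
\eqref{mIm} twice, we get
\[
IxI\subset I_NI_MxI\subset I_N\,(I_MxI_M)\,I_{\Nb},
\]
and both assertions follow.
\end{proof}

\subsection{The fibers of $\phi$}\label{fibers}
We now prove parts (b) and (c) of Theorem \ref{key}. Suppose that
$\phi[i_1,m_1]=\phi[i_2,m_2]$. Then $i=i_2^{-1}i_1$ satisfies
$im_1=m_2\sigma(i)$. Write $i=u\,i_0\,\ub\in I_NI_MI_{\Nb}$ and compare the
components of the two sides in $NM\Nb$:
\begin{equation}\label{three}
u={}^{m_2}\sigma(u),\qquad i_0m_1=m_2\sigma(i_0),\qquad
{}^{m_1^{-1}}\ub=\sigma(\ub).
\end{equation}
The middle equation proves (b).

For (c) it remains to show that $u=\ub=1$. For $r\ge0$ let $N_r$ be generated by
the groups $u_\alpha(\epsilon^{f_1(\alpha)+r}\oo)$ with $\alpha\in R_N$, and
define $\Nb_r$ in the same way. These groups are $\sigma$-stable, are trivial
modulo $\epsilon^r$, and are normalized by $I_M$ because of Chevalley's
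commutator formula. Strictness and \eqref{sum} give ${}^xN_r\subset N_{r+1}$ and
${}^{x^{-1}}\Nb_r\subset\Nb_{r+1}$. By \eqref{three} and induction, $u\in N_r$
and $\ub\in\Nb_r$ for all $r$. Hence $u=\ub=1$.\qed

\section{Lang's theorem for subgroups of $G(\oo)$}\label{sec.lang}
\subsection{}
By a \emph{root line} we mean a $G(L)$-conjugate of one of the groups
$u_\alpha(\epsilon^r\kb)$, $r\in\mathbb Z$. A subgroup $H\subset G(\oo)$ is
\emph{root-generated} if it is the $\epsilon$-adic closure of a group generated
by root lines. For example $I_N$ is root-generated. So is the closure of the
group generated by any family of $G(L)$-conjugates of $I_N$ lying in $G(\oo)$.

Fix a closed embedding $G\subset GL_d$ over $k$. If $E$ is an $\oo$-subalgebra
of $\Mat_d(\oo)$ and $n\ge1$, then $E_n=E/\epsilon^nE$ is a finite-dimensional
$\kb$-algebra, so $E_n^\times$ is an algebraic group over $\kb$.

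\begin{lemma}\label{conn}
Let $H\subset E$ be root-generated. Then its image $H_n$ in $E_n^\times$ is
Zariski closed and connected, and $H=\varprojlim H_n$.
\end{lemma}

\begin{proof}
The $\oo$-module $E$ is free of finite rank, and its $\epsilon$-adic topology is
induced by that of $\Mat_d(\oo)$. So $H=\varprojlim H_n$, and $H_n$ is generated
by the images of the root lines in $H$. Such a line is parametrized by a
polynomial in $t\in\kb$ with matrix coefficients. As its values lie in the
$\kb$-subspace $E$, so do its coefficients. Its image in $E_n^\times$ is
therefore the image of a homomorphism of algebraic groups
$\mathbb G_a\to E_n^\times$. Finally, a subgroup of an algebraic group that is
generated by closed connected subgroups is closed and connected
\cite[Proposition 2.2]{Borel}.
\end{proof}

\begin{lemma}\label{nested}
Let $C_0\supset C_1\supset\cdots$ be left cosets in $G(\oo)$ of root-generated
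subgroups. Then $\bigcap_jC_j\neq\emptyset$.
\end{lemma}

\begin{proof}
Take $E=\Mat_d(\oo)$. For fixed $n$ the images of the $C_j$ in $E_n^\times$ form
a decreasing sequence of Zariski closed sets, so for large $j$ they all equal
one set $Z_n\ne\emptyset$. The maps $Z_{n+1}\to Z_n$ are surjective, so
$\varprojlim Z_n\neq\emptyset$. An element of this limit lies in every $C_j$,
since $C_j$ is $\epsilon$-adically closed.
\end{proof}

\begin{lemma}\label{lang}
Let $g\in G(L)$, let $\tau$ be $\sigma$ or $\sigma^{-1}$, and put
$\theta(h)=g\tau(h)g^{-1}$. Suppose that $H$ is root-generated and
$\theta(H)\subset H$. Then every $a\in H$ has the form $\theta(h)^{-1}h$ with
$h\in H$.
\end{lemma}

\begin{proof}
Let $E$ be the $\oo$-span of $H$ in $\Mat_d(\oo)$. It is an algebra, and the
formula for $\theta$ defines a $\tau$-linear ring endomorphism of $E$, hence of
each $E_n$. Let $H_n$ act on itself from the right by
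$c\cdot h=\theta(h)^{-1}ch$.

The stabilizer of $c$ consists of fixed vectors of the $\tau$-linear map
$v\mapsto c^{-1}\theta(v)c$ on $E_n$. There are finitely many of these, since
fixed vectors that are independent over $k$ are independent over $\kb$. (Apply
the map to a shortest relation with one coefficient equal to $1$, and subtract.)
So the orbit map $h\mapsto c\cdot h$ has finite fibers. It is a morphism if
$\tau=\sigma$. If $\tau=\sigma^{-1}$, it becomes a morphism after composition
with the homeomorphism of $E_n$ that raises the coordinates in some basis to the
$q$-th power. In both cases the orbit of $c$ is constructible of dimension
$\dim H_n$, so it contains a dense open subset of the irreducible variety $H_n$.
Any two orbits therefore meet, and the action is transitive.

Thus for each $n$ the equation $\theta(h)^{-1}h=a$ has a finite non-empty set of
solutions in $H_n$. The inverse limit of these sets is non-empty, and its
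elements are solutions in $H$.
\end{proof}

\section{Proof of Theorem \ref{key}(a)}\label{sec.surj}
\subsection{Fixed points}
Consider the $I$-orbits
\[
\DD=I\Pb/\Pb\subset G/\Pb,\qquad \DD'=IP/P\subset G/P.
\]
By the Iwahori decomposition, $u\mapsto u\Pb$ is a bijection $I_N\to\DD$. It
follows that ${}^iI_N$ is transitive on $\DD$ for every $i\in I$.

Let $g\in S_P$ and $\tau\in\{\sigma,\sigma^{-1}\}$. The map $h\mapsto g\tau(h)$
induces permutations of $G/\Pb$ and of $G/P$, both denoted by $\Phi$. The
inverse $\Phi^{-1}$ arises in the same way from $\tau^{-1}(g^{-1})\in S_{\Pb}$
and $\tau^{-1}$. Hence a statement about $(\Phi,\DD)$ that has been proved for
all $P$, $g$, $\tau$ also holds for $(\Phi^{-1},\DD')$. We refer to this as
\emph{symmetry}.

\begin{lemma}\label{orbit}
We have $\Phi(\DD)\subset\DD$. The sets $\bigcap_{j\ge0}\Phi^j(\DD)$ and
$\bigcap_{j\ge0}\Phi^{-j}(\DD')$ are non-empty.
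\end{lemma}

\begin{proof}
By Lemma \ref{monoid}(a) we can write
$g\tau(g)\cdots\tau^{j-1}(g)=u_jm_j\ub_j\in I_NM^+I_{\Nb}$. Since
$\tau$ and $\ub_j$ preserve $\DD$,
\[
\Phi^j(\DD)=u_jm_j\DD=C_j\Pb/\Pb,\qquad\text{where }
C_j=u_j\cdot{}^{m_j}I_N\subset I_N.
\]
In particular $\Phi(\DD)\subset\DD$. So the sets $\Phi^j(\DD)$ decrease, and
hence so do the cosets $C_j$. They have a common point by Lemma \ref{nested}.
The assertion about $\DD'$ follows by symmetry.
\end{proof}

\begin{prop}\label{fixed}
The map $\Phi$ has a fixed point in $\DD$ and a fixed point in $\DD'$.
\end{prop}

\begin{proof}
By symmetry it suffices to treat $\DD$. Lemma \ref{orbit} provides a point $y$
with $\Phi^j(y)\in\DD'$ for all $j\ge0$. Write $\Phi^j(y)=i_jP$ with $i_j\in I$.
Then $p_j=i_{j+1}^{-1}g\tau(i_j)$ lies in $P$, and also in $S_P$. With
$\theta(h)=g\tau(h)g^{-1}$, Lemma \ref{monoid}(b) gives
\[
\theta({}^{i_j}I_N)={}^{i_{j+1}p_j}I_N\subset{}^{i_{j+1}}I_N .
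\]
Let $H\subset I$ be the closure of the group generated by all the ${}^{i_j}I_N$.
It is root-generated, it satisfies $\theta(H)\subset H$, and it is transitive on
$\DD$. As $g\Pb=\Phi(\Pb)$ lies in $\DD$, we have $g\Pb=a\Pb$ for some
$a\in H$. By Lemma \ref{lang}, $a=\theta(h)^{-1}h$ with $h\in H$. Then
$h\Pb\in\DD$, and
\[
\Phi(h\Pb)=\theta(h)g\Pb=\theta(h)a\Pb=h\Pb.\qedhere
\]
\end{proof}

\subsection{End of the proof}
Let $x\mathbf a$ be a $P$-alcove and $g\in IxI$. Then $g\in S_P$ by Lemma
\ref{monoid}(c), and we apply Proposition \ref{fixed} with $\tau=\sigma$. Write
the fixed point in $\DD'$ as $iP$ with $i\in I$. Since $\DD=i\DD$, the fixed
point in $\DD$ has the form $iu\Pb$ with $u\in I_N$. After replacing $i$ by
$iu$, both $iP$ and $i\Pb$ are fixed. This means that
\[
i^{-1}g\sigma(i)\in P\cap\Pb\cap IxI=M\cap IxI=I_MxI_M,
\]
so $g$ lies in the image of $\phi$. The proof of Theorem \ref{key} is
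complete.\qed

\section{Background on $\sigma$-conjugacy classes}\label{sec.BG}
\subsection{Kottwitz's invariants}
Let $Q_M^\vee$ be the coroot lattice of $M$, and put
$\Lambda_M=X_*(A)/Q^\vee_M$. An element $b\in M(L)$ has a Newton point
$\nu^M_b\in X_*(A)_{\mathbb Q}/W_M$ and a Kottwitz point
$\eta_M(b)\in\Lambda_M$; the case $M=G$ is included. We use the following
standard facts. See \cite[\S4]{Ko1}, \cite[4.13]{Ko2} and \cite[\S1]{RR}, and
also \cite{Ko3} for a treatment covering local function fields.
\begin{enumerate}
\item[(K1)] Two elements of $M(L)$ are $\sigma$-conjugate in $M(L)$ if and only
if they have the same Newton point and the same Kottwitz point.
\item[(K2)] For $b\in M(L)$, the invariants $\nu^G_b$ and $\eta_G(b)$ are the
images of $\nu_b^M$ and $\eta_M(b)$. Moreover $\nu^M_b$ and $\eta_M(b)$ have the
same image in $\Lambda_M\otimes\mathbb Q$.
\item[(K3)] If $V$ is a representation of $M$ over $k$, the slopes of $b\sigma$
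on $V\otimes_kL$ are the numbers $\langle\chi,\nu_b^M\rangle$, where $\chi$ runs
through the weights of $V$.
\end{enumerate}
Since $W_M$ permutes $R_N$, the definition of $P$-dominance does not depend on
the choice of a representative for $\nu_b^M$.

\subsection{$P$-dominant elements}

\begin{lemma}\label{dominant}
\begin{enumerate}
\item[(a)] If $x\mathbf a$ is a $P$-alcove, every $m\in I_MxI_M$ is
$P$-dominant.
\item[(b)] If $b,b'\in M(L)$ are $P$-dominant and $[b]_G=[b']_G$, then
$[b]_M=[b']_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The lattice
$\Lie I_N=\bigoplus_{\alpha\in R_N}\Lie U_\alpha\otimes_k\epsilon^{f_1(\alpha)}\oo$
is carried into itself by $I_M$, by $x$ and by $\sigma$, hence by
$\Ad(m)\sigma$. The slopes of $\Ad(m)\sigma$ on $\Lie N\otimes_kL$ are therefore
non-negative, and (K3) applies.

(b) Choose a Borel subgroup $B'$ with $A\subset B'\subset P$, and represent
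$\nu^M_b$ and $\nu^M_{b'}$ by vectors that are dominant for $B'\cap M$. By
hypothesis both vectors are then dominant for $B'$. They lie in the same
$W$-orbit, so they are equal. By (K2), the difference $\eta_M(b)-\eta_M(b')$ is
a torsion element of $\ker(\Lambda_M\to\Lambda_G)=Q_G^\vee/Q_M^\vee$. This group
is free, with basis the $B'$-simple coroots that are not coroots of $M$. So the
difference vanishes, and (K1) applies.
\end{proof}

\section{Proof of Theorem \ref{HN}}\label{sec.HN}
\subsection{}
The map in part (a) is surjective by Theorem \ref{key}(a) and injective by Lemma
\ref{dominant}.

For part (b), note that $g\mapsto g^{-1}b\sigma(g)$ identifies
$J^G_b\backslash G(L)$ with $[b]_G$, and turns right multiplication by $I$ into
$\sigma$-conjugation. The same holds for $M$. We obtain
\begin{align*}
J^M_b\backslash X^M_x(b)&\cong([b]_M\cap I_MxI_M)/_\sigma I_M,\\
J^G_b\backslash X^G_x(b)&\cong([b]_G\cap IxI)/_\sigma I
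\cong([b]_G\cap I_MxI_M)/_\sigma I_M,
\end{align*}
where the last bijection comes from Corollary \ref{quot}. Under these
identifications the map in (b) is induced by the inclusion
\[
[b]_M\cap I_MxI_M\subset[b]_G\cap I_MxI_M ,
\]
so it is injective. If $b$ is $P$-dominant, Lemma \ref{dominant} shows that this
inclusion is an equality. Finally, if $X^M_x(b)\neq\emptyset$, then $[b]_M$
meets $I_MxI_M$, and $b$ is $P$-dominant by Lemma \ref{dominant}(a).\qed

\end{document}
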